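\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\defin}[1]{\emph{\textbf{#1}}}
\newcommand{\dist}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\ioBPP}{\text{\rm io-BPP}}

\title{An impossibility theorem for sampling obfuscators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming one-way functions and witness encryption, we construct samplable distributions carrying a bit that can be read efficiently from any circuit of subexponential size sampling the distribution, but not from independent samples. Hence sampling obfuscators, whose existence was left open by Barak et al.\ in 2001, do not exist. The same conclusion follows from the sole assumption that an indistinguishability obfuscator exists.
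\end{abstract}

\section{Introduction}
The impossibility theorem of Barak, Goldreich, Impagliazzo, Rudich, Sahai, Vadhan and Yang \cite{BGI} says that, if one-way functions exist, some functions cannot be obfuscated: every circuit computing such a function gives away a bit that no efficient algorithm can find by querying it. The same authors consider programs whose purpose is to sample a distribution \cite[Section 6]{BGI}. A \emph{sampling obfuscator} has to preserve only the output distribution, and its result should give away no more than independent samples do. They refute a strong form of this notion, in which the whole output of the adversary must be simulated for a distinguisher who knows the original circuit. For the basic form, in which the adversary outputs one bit, they show that an efficient obfuscator would separate SZK from BPP, and they leave its existence open. We know of no later answer.

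Their attack on functions does not carry over, because it evaluates the circuit on chosen inputs. A sampling obfuscator may rearrange the random coins, so that the holder of the circuit has no way of asking for a prescribed sample. Some other advantage of code over samples has to be found.

In computability theory the advantage of code is known exactly. Following his work with Rojas \cite{HR}, Hoyrup \cite{Hoyrup} showed that, in a computably enumerable class of total functions, an index is worth an oracle together with an upper bound on the complexity of the function. All that it adds is captured by the sets of \emph{anticomplex} functions, whose prefixes are compressible at every length. Such a set imposes one condition per length, and an index certifies all the conditions beyond a length determined by its size.

In this note we carry this idea over to samplers and answer the question of Barak et al.\ in the negative, under cryptographic assumptions. Our distribution contains pseudorandom strings of many lengths. With each string comes an encryption of a secret, which any short description of the string will open. A circuit sampling the distribution provides such a description at every length well above its own size, however its coins are arranged. Samples provide none. The result is conditional: it needs one-way functions and witness encryption, or else an indistinguishability obfuscator. The latter has been built from subexponential versions of well-studied assumptions \cite{JLS}.

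Several ingredients come from earlier work in cryptography. Barak \cite{Barak} used code as a short description of its own outputs. Locking a secret under the claim that pseudorandom values have a small circuit is due to Goldwasser and Kalai \cite{GK} and Bitansky et al.\ \cite{BCC}, who give the lock to the adversary as an auxiliary input. The closest results we know are those of Lin, Pass, Seth and Telang \cite{LPST}, who rule out output-compressing randomized encodings under subexponential assumptions, and of Branco et al.\ \cite{BDJ}, who give a counterexample to the strongest form of pseudorandom obfuscation. Here there is no auxiliary input, so the lock must come out of the sampler, although it is longer than the sampler itself. We emit it one garbled gate at a time, a device from succinct randomized encodings \cite{BGL}. Polynomial security suffices, the obfuscator need not be efficient, and one family of distributions defeats all obfuscators at once.

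\paragraph{Notations.}
Circuits are Boolean, have fan-in two and may have several outputs. They are written as lists of gates, and $|D|$ is the length of this description, which is at least the number of inputs and of outputs of $D$. We write $\dist{D}$ for the distribution of $D(r)$ with $r$ uniform. An algorithm $S^{\dist{D}}$ receives independent samples of it on request. PPT stands for probabilistic polynomial time. A function is negligible if it is eventually below every inverse polynomial. Two sequences of random variables indexed by $\lambda$ are indistinguishable if every PPT algorithm, given $1^\lambda$, has negligible advantage in telling them apart. One-way functions need only resist PPT algorithms. Logarithms are in base $2$.

\section{The result}
The notion under study is the following one, from \cite[Section 6]{BGI}.

\begin{definition}\label{def_obf}
A probabilistic algorithm $\Ob$ is a \defin{sampling obfuscator} if it has two properties.
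\begin{itemize}
\item There is a polynomial $p$ such that, for every circuit $C$, the output $\Ob(C)$ is always a circuit with $\dist{\Ob(C)}=\dist{C}$ and $|\Ob(C)|\leq p(|C|)$.
\item For every PPT $A$ there are a PPT $S$ and a negligible $\alpha$ such that, for every circuit $C$,
\begin{equation*}
\Bigl|\Pr[A(\Ob(C))=1]-\Pr[S^{\dist{C}}(1^{|C|})=1]\Bigr|\leq\alpha(|C|).
\end{equation*}
\end{itemize}
It is \defin{efficient} if it runs in polynomial time.
\end{definition}

We begin with a finite counterpart of Hoyrup's anticomplex functions. A sampler controls which values it produces, but not where they appear, so we describe a string by the range of a circuit.

\begin{definition}
Let $N$ be a power of two and $y\in\bits^N$. The graph of $y$ is $\{(j,y(j)):0\leq j<N\}$. A \defin{short description} of $y$ is a circuit $E$ with $3\log N$ inputs and $|E|\leq N/2$ whose range is exactly the graph of $y$. The string $y$ is \defin{anticomplex} if it has a short description.
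\end{definition}

Let $L$ be the set of anticomplex strings. It is in $\NP$, with short descriptions as witnesses, since $E$ can be evaluated on all its $N^3$ inputs. As $E$ determines $y$,
\begin{equation}\label{eq_count}
\Pr_{y\in\bits^N}[y\in L]\leq 2^{1-N/2}.
\end{equation}
On the other hand, any small sampler for the graph of $y$ yields a witness.

\begin{proposition}\label{prop_witness}
There is a PPT algorithm with the following property for all large enough powers of two $N$. Let $y\in\bits^N$, and let $D$ be a circuit with $|D|\leq\sqrt N$ such that $\dist{D}$ is within statistical distance $N^{-4}$ of the uniform distribution on the graph of $y$. Given $D$ and $1^N$, the algorithm outputs a short description of $y$ with probability at least $1-3/N$.
\end{proposition}
\begin{proof}
Let $m\leq\sqrt N$ be the number of inputs of $D$. Choose a uniform $m\times 3\log N$ matrix $M$ and a uniform vector $v$ of length $m$ over the two-element field, and output the circuit $E(i)=D(Mi+v)$. It has $O(\sqrt N\log N)$ gates, so $|E|=O(\sqrt N\log^2N)$, which is at most $N/2$ for large $N$.

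The $N^3$ points $Mi+v$ are uniform and pairwise independent. The probability that some $E(i)$ lies outside the graph of $y$ is therefore at most $N^3N^{-4}=1/N$. Fix $j<N$. The pair $(j,y(j))$ has probability at least $1/(2N)$ under $\dist{D}$. So the number of $i$ with $E(i)=(j,y(j))$ is a sum of pairwise independent indicators, with mean at least $N^2/2$. By Chebyshev's inequality it is zero with probability at most $2/N^2$. Summing over $j$, the range of $E$ misses a point of the graph with probability at most $2/N$.
\end{proof}

To turn possession of a witness into knowledge of a bit we use three tools. Until the end of the proof of Proposition \ref{prop_hide}, we assume that one-way functions and witness encryption exist.

The first tool is a pseudorandom function. One-way functions give a polynomial-time family $F_K:\bits^*\to\bits$, with $K\in\bits^\lambda$, which for uniform $K$ no PPT oracle algorithm distinguishes from a random function \cite{HILL,GGM}. Longer strings are obtained by reading $F_K$ at several inputs.

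The second is witness encryption \cite{GGSW}, which we apply to $L$. It consists of a PPT algorithm $\Enc$ and a polynomial-time algorithm $\Dec$ with two properties.
\begin{itemize}
\item[(W1)] If $E$ is a witness for $y\in L$, then $\Dec(\Enc(1^\lambda,y,\beta;\omega),y,E)=\beta$ for every bit $\beta$ and all coins $\omega$.
\item[(W2)] For every polynomial $q$ there is a negligible bound on the advantage of any circuit of size $q(\lambda)$ in distinguishing $\Enc(1^\lambda,y,0)$ from $\Enc(1^\lambda,y,1)$, valid for all $y\notin L$ of length at most $q(\lambda)$.
\end{itemize}

The third is Yao's garbling scheme \cite{Yao}, in the form of \cite{BMR,BHR}, which needs only $F$. Let $\Gamma$ be a circuit with wires $0,\ldots,g-1$, and let $z$ be an input. Each wire $w$ receives a string $\rho_w=(k_w^0,k_w^1,\pi_w)$ of $2\lambda+1$ random bits. The label of the value $v$ on $w$ is $(k_w^v,v\oplus\pi_w)$. The garbling consists of one \emph{piece} $\gamma(w)$ per wire. The piece of an input wire is the label of its value. The piece of a gate is a table of four entries, indexed by the last bits of the two incoming labels. Each entry is the corresponding outgoing label, masked by two strings that $F$ derives from the two incoming keys at inputs specific to this gate and entry. The piece of an output wire also contains $\pi_w$. We use the following standard properties.
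\begin{itemize}
\item[(G1)] The pieces have a common length $O(\lambda)$. The piece $\gamma(w)$ is computed in time polynomial in $\lambda$ and $\log g$ from the description of the wire $w$, the strings $\rho$ of $w$ and of its predecessors, and the value of $w$ if it is an input.
\item[(G2)] For every choice of the strings $\rho_w$, the output $\Gamma(z)$ is computed in polynomial time from $\Gamma$ and the pieces.
\item[(G3)] There is a PPT $\Sim$ such that a PPT adversary who is given $1^\lambda$ and chooses $\Gamma$ and $z$ has negligible advantage in distinguishing the list of pieces from $\Sim(1^\lambda,\Gamma,\Gamma(z))$.
\end{itemize}

We now build the distributions. Fix $\lambda\geq2$, and call \emph{level} any power of two $N$ with $\lambda\leq N\leq2^\lambda$. There are at most $\lambda$ levels. Let $a$ be an integer such that $\Enc$ uses at most $N^a$ coins on strings of length $N\geq\lambda$. For $\kappa\in\bits^\lambda$ and $\beta\in\bits$ put
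\begin{equation*}
\Gamma_N(\kappa,\beta)=\bigl(y,\ \Enc(1^\lambda,y,\beta;\omega)\bigr),
\quad\text{where }y=(F_\kappa(0,j))_{j<N}\text{ and }\omega=(F_\kappa(1,j))_{j<N^a},
\end{equation*}
with the ciphertext padded to a fixed length. One Turing machine computes this in time polynomial in $N$. Its tableau, padded with idle gates, is a circuit for $\Gamma_N$ with exactly $N^c$ wires, where the integer $c\geq1$ depends on neither $\lambda$ nor $N$. The description of a wire $w$ of the tableau (its type, its predecessors, and whether it is an output) is computable from $\lambda$, $N$ and $w$ in time polynomial in $\lambda$, since $\log N\leq\lambda$.

Let $K\in\bits^\lambda$ be a key and $b$ the bit to be hidden. Reading $F_K$ at pairwise distinct inputs, define for each level $N$ a key $\kappa_N\in\bits^\lambda$, bits $t_N(0),\ldots,t_N(N)$, and strings $\rho_{N,w}$ for $w<N^c$. For $j<N$ put
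\begin{equation*}
y_N(j)=F_{\kappa_N}(0,j),\qquad s_N(j)=t_N(j)\oplus t_N(j+1),
\end{equation*}
and let
\begin{equation}\label{eq_beta}
\beta_N=b\oplus t_N(0)\oplus t_N(N)=b\oplus s_N(0)\oplus\cdots\oplus s_N(N-1).
\end{equation}
Let $\gamma_N(w)$, for $w<N^c$, be the pieces of the garbling of $\Gamma_N$ on the input $(\kappa_N,\beta_N)$ with the strings $\rho_{N,w}$.

\begin{definition}
The sampler $C_{K,b}$ takes $c\lambda$ random bits, read as an integer $x<2^{c\lambda}$. It outputs $x$, followed for each level $N$ by the triple
\begin{equation*}
\bigl(y_N(x\bmod N),\ s_N(x\bmod N),\ \gamma_N(x\bmod N^c)\bigr).
\end{equation*}
\end{definition}

By (G1) and the first expression in \eqref{eq_beta}, each triple is computed in time polynomial in $\lambda$, even when $N$ is exponential. So $C_{K,b}$ is a circuit of polynomial size. We arrange that its size $\sigma(\lambda)$ depends only on $\lambda$, and we pad its output with zeros to length $\lambda^e$ for a fixed integer $e$. Then $\lambda$ can be read from any circuit with that many outputs. Since $N^c$ divides $2^{c\lambda}$, the residues $x\bmod N$ and $x\bmod N^c$ are uniform, and they are formed by some of the output bits.

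The holder of a circuit works at a single level, chosen from the size of the circuit. The circuit does not even have to sample exactly.

\begin{proposition}\label{prop_read}
There are a PPT $A$ and a constant $d$ such that the following holds for all large enough $\lambda$, all $K\in\bits^\lambda$ and $b\in\bits$. If $|D|\leq2^{\lambda/2}$ and $\dist{D}$ is within statistical distance $|D|^{-d}$ of $\dist{C_{K,b}}$, then $A(D)=b$ with probability at least $1-1/\lambda$.
\end{proposition}
\begin{proof}
Let $N$ be the least power of two with $N\geq|D|^2$. As $\lambda\leq|D|\leq2^{\lambda/2}$, it is a level, and $\lambda^2\leq N\leq|D|^3$. Take $d=3c+9$, so that the statistical distance is at most $N^{-c-3}$. The algorithm proceeds as follows, and outputs $0$ if a step cannot be carried out.
\begin{enumerate}
\item Draw $N^{c+1}$ independent samples from $D$, and collect from them all the pieces $\gamma_N(w)$ and all the bits $s_N(j)$.
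\item Evaluate the garbled circuit. By (G2) this gives $y_N$ and an encryption of $\beta_N$ under $y_N$.
\item Discard all the outputs of $D$ except $x\bmod N$ and the first component of the triple of level $N$. Apply Proposition \ref{prop_witness} to the resulting circuit to get a short description $E$ of $y_N$.
\item Decrypt with $E$. By (W1) this gives $\beta_N$. Output $\beta_N\oplus s_N(0)\oplus\cdots\oplus s_N(N-1)$, which is $b$ by \eqref{eq_beta}.
\end{enumerate}
The running time is polynomial in $N$, hence in $|D|$.

Only Steps 1 and 3 can fail. In Step 1, some sample lies outside the range of $C_{K,b}$ with probability at most $N^{c+1}N^{-c-3}=N^{-2}$. Each residue modulo $N^c$ has probability at least $N^{-c}/2$, so some residue is missed with probability at most $N^c\exp(-N/2)$. If neither happens, Step 1 collects all the required values correctly. In Step 3, discarding outputs increases neither the size nor the statistical distance, and $N^{-c-3}\leq N^{-4}$. So Proposition \ref{prop_witness} applies, and the step fails with probability at most $3/N$. As $N\geq\lambda^2$, the sum of these three bounds is at most $1/\lambda$ for large $\lambda$.
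\end{proof}

The holder of samples fails at every level, for one of two reasons. At low levels the string $y_N$ looks incompressible. At high levels some of the bits $s_N(j)$ are never seen.

\begin{proposition}\label{prop_hide}
Let $T$ be a polynomial and let $K\in\bits^\lambda$ be uniform. A list of $T(\lambda)$ independent samples of $C_{K,0}$ is indistinguishable from a list of $T(\lambda)$ independent samples of $C_{K,1}$.
\end{proposition}
\begin{proof}
Write $T$ for $T(\lambda)$. Let $H_0^b$ be the list for the bit $b$, and let $x_1,\ldots,x_T$ be the inputs that produce it. Call a level $N$ \emph{low} if $N\leq T$ and \emph{high} otherwise. We change the experiment in four steps.

In $H_1^b$ the function $F_K$ is replaced by a random function. The list is computed with polynomially many calls to $F_K$ and no other use of $K$, so $H_1^b$ is indistinguishable from $H_0^b$. From now on all the $\kappa_N$, $t_N(j)$ and $\rho_{N,w}$ are independent and uniform. In particular, for fixed $b$ and $x_1,\ldots,x_T$, the triples of different levels are independent. The triples of the high levels can still be generated in polynomial time, by drawing these values only when they are needed.

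At a high level $N$, the joint distribution of the $T$ triples does not depend on $b$. To see this, fix $x_1,\ldots,x_T$. The $N$ bits $s_N(j)$ are independent and uniform, and at most $T<N$ of them occur in the list. By \eqref{eq_beta}, the bits that occur and the bit $\beta_N$ are jointly uniform, whatever $b$ is. The triples are a function of these bits and of $\kappa_N$ and the $\rho_{N,w}$, which are independent of them. This proves the claim.

The remaining steps concern the low levels. There $\Gamma_N$ has at most $T^c$ wires, so all the data of the level can be written out in polynomial time. Each step is a hybrid argument over at most $\lambda$ levels, in which the reduction generates the other levels itself.

In $H_2^b$ the pieces of each low level $N$ are replaced by $\Sim(1^\lambda,\Gamma_N,\Gamma_N(\kappa_N,\beta_N))$. The strings $\rho_{N,w}$ are used only in the garbling. The reduction chooses $\kappa_N$ and $t_N$, so it can compute $y_N$ and $s_N$. By (G3), $H_2^b$ is indistinguishable from $H_1^b$.

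In $H_2^b$ the key $\kappa_N$ of a low level is used only through polynomially many values of $F_{\kappa_N}$, namely $y_N$ and the coins $\omega$ of the encryption. In $H_3^b$ these values are replaced by independent uniform bits, with the same $y_N$ used in the triples and in the input of $\Sim$. By the pseudorandomness of $F$, $H_3^b$ is indistinguishable from $H_2^b$.

In $H_4^b$ the ciphertext of each low level encrypts $0$ instead of $\beta_N$. Here $y_N$ is uniform and $N\geq\lambda$, so by \eqref{eq_count} we have $y_N\notin L$ except with probability $2^{1-\lambda/2}$. Outside this event, fix all the randomness except the coins of this one encryption. The rest of the experiment together with the distinguisher is then a circuit of polynomial size applied to the ciphertext. By (W2), $H_4^b$ is indistinguishable from $H_3^b$.

In $H_4^b$ the low levels make no use of $b$, and the distribution of the high levels does not depend on it. So $H_4^0$ and $H_4^1$ have the same distribution.
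\end{proof}

These two propositions already exclude sampling obfuscators. The assumption of one-way functions can often be dispensed with, because an obfuscator brings some hardness with it. Here $\ioBPP$ is the class of languages that some PPT algorithm decides, with error at most $1/3$, on all inputs of infinitely many lengths.

\begin{proposition}\label{prop_hard}
If a sampling obfuscator exists then $\NP\not\subseteq\ioBPP$. If an efficient one exists then one-way functions exist.
\end{proposition}
\begin{proof}
Let $\Ob$ be a sampling obfuscator. Let $Z_\lambda$ and $Y_\lambda$ be circuits of the same polynomial size, with $\lambda$ inputs and $\lambda$ outputs. The first always outputs $0^\lambda$. The second outputs $1^\lambda$ on the input $1^\lambda$, and $0^\lambda$ otherwise. With $T$ samples one distinguishes them with advantage at most $T2^{-\lambda}$. An adversary can read $\lambda$ from the number of outputs, so by Definition \ref{def_obf} the variables $\Ob(Z_\lambda)$ and $\Ob(Y_\lambda)$ are indistinguishable. Their supports are disjoint.

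Goldreich \cite{Goldreich} proved that two polynomial-time samplable sequences that are statistically far apart and indistinguishable yield a pseudorandom generator, hence a one-way function. This gives the second assertion.

For the first, consider the $\NP$ language of pairs $(D,u)$, padded to any greater length, such that $D$ has a nonzero output on some input extending $u$. Suppose that a PPT algorithm decides it on infinitely many lengths. Choose an increasing polynomial $q$ such that $(D,u)$ has length less than $q(\lambda)$ whenever $D$ is an obfuscation of $Z_\lambda$ or $Y_\lambda$ and $|u|\leq|D|$. Given $D$, try each $n$ with $q(\lambda)\leq n<q(\lambda+1)$. Search bit by bit for an input on which $D$ is nonzero, padding the queries to length $n$ and reducing the error of each by repetition. Accept if such an input is found. This test never accepts $\Ob(Z_\lambda)$. For infinitely many $\lambda$ one of the lengths tried is good, and then it accepts $\Ob(Y_\lambda)$ with probability at least $2/3$. This contradicts indistinguishability.
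\end{proof}

An \em{}\emph{indistinguishability obfuscator} is a PPT algorithm that turns each circuit into one computing the same function, in such a way that polynomial-size circuits cannot distinguish the obfuscations of two equivalent circuits of equal size. We need two known facts about it. It gives witness encryption for every $\NP$ language: obfuscate the circuit that returns $\beta$ on valid witnesses and a failure symbol otherwise \cite{GGH}. And if $\NP\not\subseteq\ioBPP$, it gives one-way functions \cite{KMN}. Putting everything together, we reach the main theorem.

\begin{theorem}
\leavevmode
\begin{enumerate}
\item If one-way functions and witness encryption for $\NP$ exist, then there is no sampling obfuscator, efficient or not.
\item If an indistinguishability obfuscator exists, then there is no sampling obfuscator, efficient or not.
\item If witness encryption for $\NP$ exists, then there is no efficient sampling obfuscator.
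\end{enumerate}
\end{theorem}
\begin{proof}
For the first item, suppose that $\Ob$ is a sampling obfuscator with size bound $p$. Let $A$ be the algorithm of Proposition \ref{prop_read}, and let $S$ and $\alpha$ be given for $A$ by Definition \ref{def_obf}. For large $\lambda$ we have $p(\sigma(\lambda))\leq2^{\lambda/2}$, so $A(\Ob(C_{K,b}))=b$ with probability at least $1-1/\lambda$, for all $K$ and $b$. Averaging over $K$ gives
\begin{equation*}
\Pr\bigl[S^{\dist{C_{K,1}}}(1^{\sigma(\lambda)})=1\bigr]-\Pr\bigl[S^{\dist{C_{K,0}}}(1^{\sigma(\lambda)})=1\bigr]\geq1-\frac2\lambda-2\alpha(\sigma(\lambda)).
\end{equation*}
The right-hand side tends to $1$. But $S$ reads only polynomially many samples, so the left-hand side is negligible by Proposition \ref{prop_hide}.

For the second item, suppose that both kinds of obfuscator exist. Proposition \ref{prop_hard} gives $\NP\not\subseteq\ioBPP$. The two facts recalled above then provide one-way functions and witness encryption, which contradicts the first item. For the third item, an efficient sampling obfuscator would provide one-way functions by Proposition \ref{prop_hard}, and the first item applies again.
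\end{proof}

By Proposition \ref{prop_read}, the first item still holds if the obfuscator may change the distribution by a negligible statistical distance. It also holds if the obfuscator is required to work only for distributions of polynomial support, with the whole support handed to the simulator. Indeed, given the size bound $p$, keep a single level $N$, the least one that is at least $p(\sigma(\lambda))^2$, let $x$ range below $N^c$, and pad the sampler to size $\sigma(\lambda)$. The adversary runs the four steps of Proposition \ref{prop_read} at that level, and the argument for low levels in Proposition \ref{prop_hide} hides $b$ even from someone who sees all the data of the level.

Witness encryption was used for one language only, and its security only on uniformly random strings. We do not know whether one-way functions alone would suffice.

\end{document}
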